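# Vanishing cycles and low dimensional discriminant loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Lanteri and Muñoz on ample and spanned line bundles of positive discriminant defect $n-2$, $n-3$ or $n-4$ on a smooth complex projective $n$-fold. The first value characterizes scrolls over curves and the second does not occur. For Picard number one, the third leads to the Grassmannian of lines in $\mathbb P^4$ or to a hyperplane section of it. All three cases follow from one fact: if the defect $k$ satisfies $0<k<n$, the variety contains a line of anticanonical degree $(n+k+2)/2$. The main ingredient is a topological remark on pencils without singular members. As a further consequence, the case $n-4$ is settled for any Picard number.

## Introduction

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$, spanned by a space of sections $V$. The singular divisors of $|V|$ form the discriminant locus $\mathcal D(X,V)$. Its codimension is written $k+1$, and $k$ is called the defect. Usually $k=0$, and one would like to list the pairs $(X,L)$ for which $k$ is close to $n$.

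In the *classical case*, where $V$ embeds $X$, the discriminant locus is the dual variety and positive defect has strong consequences. By biduality, a general tangent hyperplane touches $X$ along a linear $\mathbb P^k$. Landman deduced from Picard–Lefschetz theory that $n-k$ is even, see [K]. Ein [E, §2] proved that the normal bundle $\mathcal N$ of this $\mathbb P^k$ is isomorphic to $\mathcal N^\vee(1)$, which determines the degree of $K_X$ on its lines. Classifications for large $k$ were obtained in [E] and, with topological methods, in [LS].

The ample and spanned case is studied in [LPS1], [LPS2], [LM1], [LM2]. Here the discriminant locus can be reducible and its largest components can come from the ramification of the map defined by $V$, so the classical arguments do not apply directly. When that map is generically injective, linear spaces on $X$ are obtained in [LPS2] from the main component of the discriminant. Parity and linearity in general are raised as problems in the last section of [LM2]. Without these tools, Lanteri and Muñoz proved the following for $k>0$, see [LM3, Thms. 3.1, 3.2 and Prop. 3.3]. The equality $k=n-2$ holds exactly for scrolls over smooth curves, and $k=n-3$ is impossible. If $k=n-4$ and $X$ has Picard number one, then $X$ is $\mathbb G(1,4)\subset\mathbb P^9$ or a smooth hyperplane section of it. (We follow the body of [LM3]; the codimensions printed in its abstract are shifted by two.)

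Their proof computes top Chern classes of jet bundles for scrolls and hyperquadric fibrations, and combines Nakano vanishing for exterior powers of the jet bundle with a theorem of Wahl. It then goes through three stages of adjunction theory, including reductions. It also uses an extension theorem for scrolls, results on Mukai varieties and the classification in the classical case.

The proof given here treats the three values of $k$ at once. In Section 1 we show that a pencil without singular members forces certain isolated critical points to be nondegenerate. In Section 2, see Theorem 2.2, this fact and the implicit function theorem extend linearity, parity and Ein's formula to the ample and spanned case. In Section 3, see Theorem 3.1, we read off the theorem of Lanteri and Muñoz. Proposition 3.2, which is not needed for that purpose, removes the hypothesis on the Picard number.

Besides basic facts on Milnor fibres, the proof of Theorem 3.1 quotes two standard lists, both of which are also needed in [LM3]: the pairs with $K_X+(n-1)L$ not nef, and the Del Pezzo manifolds. No result on discriminant loci or dual varieties is assumed. Several ideas are borrowed from the classical case. The use of vanishing cycles to study the defect goes back to Landman, and the last step of Theorem 2.2 is Ein's argument. The blow-up in Lemma 1.1 is the usual one of Lefschetz theory [La]. The principle that a lack of vanishing cycles restricts the singular hyperplane sections appears in work of Zak and Lvovski, see [Lv1], [Lv2]. What is added here is the use of vanishing cycles to obtain nondegeneracy of the Hessian when biduality does not provide it.

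## 0. Background material

**(0.0)** Throughout, $X$ is a smooth connected complex projective variety of dimension $n$, $L$ is an ample line bundle on $X$, and $V\subseteq H^0(X,L)$ is a subspace of dimension $N+1$ spanning $L$. The morphism $\phi_V:X\to\mathbb P^N$ is finite, so $N\ge n$. A *scroll* over a smooth variety $C$ is a projective bundle $\mathbb P_C(E)$ polarized by its tautological line bundle. Homology has integer coefficients.

**(0.1)** For $0\neq s\in V$ let $\operatorname{Sing}(s)$ be the set of points where $s$ vanishes to order at least two. Put
$$\mathcal D=\{[s]\in|V|:\operatorname{Sing}(s)\ne\emptyset\},\qquad k=\operatorname{def}(X,L)=N-1-\dim\mathcal D,$$
with $\dim\emptyset=-1$. The number $k$ does not depend on $V$ [LPS1, Thm. 2.7], but we will not use this. If $k<n$ then $\mathcal D\neq\emptyset$, because $N\geq n$.

A subspace $W\subseteq V$ *avoids* $\mathcal D$ if $|W|\cap\mathcal D=\emptyset$. A general subspace of dimension $k+1$ does so, and no larger subspace does. Suppose that $W$ avoids $\mathcal D$. Then linearly independent sections of $W$ have independent differentials at each common zero, since otherwise a nonzero combination of them would be singular there. Hence any $r$ independent sections of $W$ cut out a smooth subscheme of codimension $r$.

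**(0.2)** Let $f:(\mathbb C^m,0)\to(\mathbb C,0)$, $m\geq1$, have an isolated critical point. Its *Milnor fibre* is $M=\Omega\cap f^{-1}(c)$, where $\Omega$ is a small closed ball around $0$ and $c\ne0$ is sufficiently small. The reduced homology $\widetilde H_{m-1}(M)$ carries an intersection form. For the singularity $A_2$, given by $u_1^3+u_2^2+\dots+u_m^2$, it contains two vanishing cycles with intersection number $\pm1$. See [AGV, §2].

**(0.3)** (Fujita, Ionescu; see [F2, (11.2), (11.7)] or [I].) If $n\ge3$ and $K_X+(n-1)L$ is not nef, then $(X,L)$ is $(\mathbb P^n,\mathcal O(1))$, a smooth quadric with its hyperplane bundle, or a scroll over a smooth curve.

**(0.4)** (Fujita; see [F2, (8.11)].) If $n\ge5$ and $-K_X=(n-1)L$, then either $L^n=1$, or $X$ is one of the following, with $L$ the pull-back of $\mathcal O(1)$:

- a double cover of $\mathbb P^n$ branched along a smooth quartic;
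- a cubic hypersurface or a complete intersection of two quadrics;
- the Grassmannian $\mathbb G(1,4)\subset\mathbb P^9$ or a smooth hyperplane section of it.

## 1. Pencils without singular members

In this section $Y$ is a smooth projective variety of dimension $m+1\ge2$ with a pencil of divisors, all of them smooth. We denote by $A$ one member and by $B\subset A$ the base locus. As in (0.1), $B$ is smooth of dimension $m-1$.

**Lemma 1.1.** *If $\alpha,\beta\in H_{m-1}(B)$ map to zero in $H_{m-1}(A)$, then their intersection number in $B$ is zero.*

*Proof.* Let $\widetilde Y\to\mathbb P^1$ be the total space of the pencil, that is, the blow-up of $Y$ along $B$. Its exceptional divisor is $B\times\mathbb P^1$, whose normal bundle has degree $-1$ on the curves $\{b\}\times\mathbb P^1$. Let $\tilde\alpha,\tilde\beta\in H_{m+1}(\widetilde Y)$ be the images of $\alpha\times[\mathbb P^1]$ and $\beta\times[\mathbb P^1]$. The self-intersection formula gives
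$$\tilde\alpha\cdot\tilde\beta=-\alpha\cdot\beta .$$

Regard $A$ as a fibre of $\widetilde Y$ and consider the exact sequence
$$H_{m+1}(\widetilde Y\setminus A)\to H_{m+1}(\widetilde Y)\to H_{m+1}(\widetilde Y,\widetilde Y\setminus A)\cong H_{m-1}(A),$$
whose second map is intersection with $A$. Since $B\times\mathbb P^1$ meets $A$ transversally along $B$, this map sends $\tilde\alpha,\tilde\beta$ to the images of $\alpha,\beta$, which vanish. So both classes come from $\widetilde Y\setminus A$.

All fibres are smooth, so by Ehresmann's theorem $\widetilde Y\setminus A$ is diffeomorphic to $A\times\mathbb C$. Hence $\tilde\alpha$ and $\tilde\beta$ are represented by cycles lying in two different fibres, and $\tilde\alpha\cdot\tilde\beta=0$. $\square$

The next lemma is well known. We include its proof for completeness.

**Lemma 1.2.** *Let $f$ and $M$ be as in (0.2). If the critical point is degenerate, then the intersection form on $\widetilde H_{m-1}(M)$ is not zero.*

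*Proof.* Choose linear coordinates with $\partial/\partial z_1$ in the kernel of the Hessian, and set
$$f_\eta=f+\eta\,(z_1^3+z_2^2+\dots+z_m^2).$$
For small $\eta\ne0$ the kernel of the Hessian of $f_\eta$ at $0$ is exactly the $z_1$-axis, and the coefficient of $z_1^3$ is nonzero. By the Morse lemma with parameters, $f_\eta$ has an $A_2$ singularity at $0$.

For $(\eta,c)$ in a small bidisc, the set $M_{\eta,c}=\Omega\cap f_\eta^{-1}(c)$ is smooth near $\partial\Omega$ and transversal to it. The pairs for which it is singular form a proper analytic subset, whose complement is connected. By Ehresmann's theorem all smooth $M_{\eta,c}$ are therefore diffeomorphic to $M$.

Fix a small $\eta\neq0$ and take $c\ne0$ sufficiently small. Then $M_{\eta,c}$ is smooth and contains the Milnor fibre of the $A_2$ point. So it contains two cycles with intersection number $\pm1$. $\square$

**Proposition 1.3.** *Let $s_0,s\in H^0(A,\mathcal O_A(B))$, where $s_0$ defines $B$. Then every isolated critical point $x$ of the function $s/s_0$ on $A\setminus B$ is nondegenerate.*

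*Proof.* Subtracting a multiple of $s_0$, we may assume $s(x)=0$. The divisors $B_c=\{s=cs_0\}$ and $B_\infty=B$ form a pencil on $A$. Since $B$ is smooth, only finitely many of them are singular. So for small $c\ne0$ the divisor $B_c$ is smooth, and it contains the Milnor fibre $M$ of $s/s_0$ at $x$.

Take two classes in $\widetilde H_{m-1}(M)$. They vanish in $H_{m-1}(A)$, because $M$ lies in a ball. A path from $c$ to $\infty$ avoiding the singular members gives an isotopy in $A$ from $B_c$ to $B$. It carries our classes to classes of $B$ which have the same intersection number and still vanish in $A$. This number is zero by Lemma 1.1, and Lemma 1.2 concludes the proof. $\square$

## 2. Singular loci of general singular divisors

We return to $(X,L,V)$ as in (0.0). The only genericity we need from a singular divisor is given by a known dimension count, cf. [LPS2, (0.6)].

**Lemma 2.1.** *If $[s]$ is a general point of a component of $\mathcal D$ of maximal dimension, then $\dim\operatorname{Sing}(s)\le k$.*

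*Proof.* Since $\phi_V$ is finite, generic smoothness shows that $X$ is a finite union of smooth locally closed subvarieties $S$ such that $\phi_V|_S$ is an immersion. Being singular at a given point of $S$ imposes at least $\dim S+1$ linear conditions on $V$. Hence $\{(x,[s]):x\in\operatorname{Sing}(s)\}$ has dimension at most $N-1$. As $\dim\mathcal D=N-1-k$, its fibre over our general point has dimension at most $k$. $\square$

**Theorem 2.2.** *Assume $0<k<n$. Let $[s]\in\mathcal D$ satisfy $\dim\operatorname{Sing}(s)\le k$, and let $Z$ be a connected component of $\operatorname{Sing}(s)$ with its reduced structure. Then:*

(2.2.1) *$(Z,L_Z)\cong(\mathbb P^k,\mathcal O(1))$, and the Hessian of $s$ has rank $n-k$ at every point of $Z$;*

(2.2.2) *every line $\ell\subseteq Z$ satisfies $-K_X\cdot\ell=\frac12(n+k+2)$.*

*Such an $s$ exists by (0.1) and Lemma 2.1. In particular $n\equiv k \pmod 2$.*

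*Proof.* Put $m=n-k$. A general subspace $W\subseteq V$ of dimension $k+1$ avoids $\mathcal D$ and has no base point on $Z$. It defines a morphism $\psi:Z\to\mathbb P^k$ with $\psi^*\mathcal O(1)=L_Z$, which is finite because $L$ is ample. We will show that $\psi$ is étale. Note first that the closed set $\mathcal D\cap|W+\mathbb Cs|$ misses the hyperplane $|W|$, so it is finite. In other words:

(2.2.3) $s-w$ is singular for only finitely many $w\in W$.

Fix $x\in Z$ and a basis $s_0,\dots,s_k$ of $W$ with $s_0(x)\ne0$ and $s_1(x)=\dots=s_k(x)=0$. By (0.1) the functions $t_i=s_i/s_0$ extend to local coordinates $(t_1,\dots,t_k,z_1,\dots,z_m)$ centred at $x$. In these coordinates $\psi$ is the restriction of $(t,z)\mapsto t$. Put $f=s/s_0$. We claim that near $x$, as sets,
$$Z=\{\partial f/\partial z_1=\dots=\partial f/\partial z_m=0\}.\tag{2.2.4}$$
The inclusion $\subseteq$ is clear. If $y$ belongs to the right-hand side, then the section
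$$w_y=f(y)\,s_0+\sum_{i=1}^k\frac{\partial f}{\partial t_i}(y)\,\bigl(s_i-t_i(y)s_0\bigr)\in W$$
has the same first jet as $s$ at $y$, so $s-w_y$ is singular at $y$. Now $w_y\to0$ as $y\to x$. By (2.2.3) we get $w_y=0$ for $y$ near $x$, and the claim follows.

Next set
$$Y=\{s_2=\dots=s_k=0\},\qquad A=Y\cap\{s_1=0\},$$
with $Y=X$ if $k=1$. Here we use $k>0$. By (0.1), $Y$ is smooth of dimension $m+1$, and $s_0,s_1$ span a pencil of smooth divisors on $Y$, one of which is $A$. Near $x$ we have $f|_A=f(0,z)$. By (2.2.4) its critical points near $x$ lie in $Z\cap A$, which is a fibre of $\psi$ and hence finite. So Proposition 1.3 applies, and the matrix
$$\bigl(\partial^2f/\partial z_i\partial z_j\bigr)(x)$$
is invertible.

By (2.2.4) and the implicit function theorem, $Z$ is near $x$ the graph of a holomorphic map $t\mapsto z(t)$. Since $x$ was arbitrary, $Z$ is smooth and $\psi$ is finite and étale. As $\mathbb P^k$ is simply connected, $\psi$ is an isomorphism.

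Let $\mathcal N$ be the normal bundle of $Z$. Since $s$ vanishes to order two along $Z$, its Hessian is a symmetric form on $\mathcal N$ with values in $L_Z$. At $x$ this form is given by the invertible matrix above, which completes the proof of (2.2.1). It follows that $\mathcal N\cong\mathcal N^\vee(1)$, so $2\deg\mathcal N|_\ell=m$. By adjunction $-K_X\cdot\ell=k+1+m/2$, which is (2.2.2). $\square$

## 3. Varieties with $\operatorname{def}(X,L)\ge n-4$

By Theorem 2.2, if $0<k<n$ then some member of $|L|$ is singular along a line. The following standard observation removes from (0.3) and (0.4) the pairs for which this cannot happen.

**Lemma 3.0.** *Let $X$ be a projective space, a smooth complete intersection of hypersurfaces of degrees $d_i\ge2$, or a double cover of $\mathbb P^n$ branched along a smooth quartic. Let $L$ be the pull-back of $\mathcal O(1)$. Then every member of $|L|$ has finitely many singular points.*

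*Proof.* In each case the members of $|L|$ are pull-backs of hyperplanes $H=\{h=0\}$. The case of projective space is trivial. If $H$ were tangent to a complete intersection along a complete curve $C$, then $dh$ would give a nowhere vanishing section of the twisted conormal bundle $\bigoplus_i\mathcal O_C(1-d_i)$, which has no nonzero section.

For the double cover $y^2=q$, the singular points of the preimage of $H$ lie over those of $H\cap\{q=0\}$. These are finite in number by the previous case. $\square$

**Theorem 3.1** (Lanteri–Muñoz). *Let $(X,L,V)$ be as in (0.0).*

(3.1.1) *For $n\ge3$, $\operatorname{def}(X,L)=n-2$ if and only if $(X,L)$ is a scroll over a smooth curve.*

(3.1.2) *For $n\ge4$, $\operatorname{def}(X,L)\ne n-3$.*

(3.1.3) *If $n\ge5$, $\operatorname{def}(X,L)=n-4$ and $X$ has Picard number one, then $X$ is the Grassmannian $\mathbb G(1,4)\subset\mathbb P^9$ in its Plücker embedding or a smooth hyperplane section of it, and $L=\mathcal O_X(1)$.*

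*Proof.* Assertion (3.1.2) is a case of the parity statement in Theorem 2.2.

Let $k=n-2>0$. The line $\ell$ of (2.2.2) satisfies $(K_X+(n-1)L)\cdot\ell=-1$, so (0.3) applies. Lemma 3.0 excludes the projective space and the quadric. Hence $(X,L)$ is a scroll over a smooth curve.

Conversely, let $X=\mathbb P_C(E)$ be such a scroll, so that $V\subseteq H^0(C,E)$. For each fibre $F\cong\mathbb P^{n-1}$ the restriction $V\to H^0(F,\mathcal O(1))$ is onto, because $V$ spans $L$. A section singular at a point of $F$ vanishes on $F$, its restriction being a linear form. Thus $\dim\mathcal D\le(N-n)+1$, that is, $k\ge n-2$.

Now take any $W\subseteq V$ of dimension $n$. The determinant of $W\otimes\mathcal O_C\to E$ vanishes somewhere, because $\deg E=L^n>0$. So some member of $|W|$ has the form $F+R$, with $F$ a fibre and $R$ effective. Since $\mathcal O_F(R)=\mathcal O_F(1)$, the divisor $R$ meets $F$, and $F+R$ is singular. Hence no subspace of dimension $n$ avoids $\mathcal D$, and $k\le n-2$. This proves (3.1.1).

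Finally let $k=n-4>0$. Then (2.2.2) gives $(K_X+(n-1)L)\cdot\ell=0$. If the Picard number is one, $K_X+(n-1)L$ is numerically trivial. So $X$ is a Fano manifold, on which numerical and linear equivalence agree, and (0.4) applies. If $L^n=1$, then $\phi_V$ is finite and birational onto $\mathbb P^n$, hence an isomorphism. This case, the double cover and the complete intersections are excluded by Lemma 3.0. Only the varieties of (3.1.3) remain. $\square$

Using also the rank of the Hessian and one more step of adjunction theory, we can drop the hypothesis on the Picard number.

**Proposition 3.2.** *If $\operatorname{def}(X,L)=n-4>0$, then $(X,L)$ is a scroll over a smooth surface or one of the pairs in (3.1.3).*

*Proof.* By (0.3), Lemma 3.0 and (3.1.1), the bundle $K_X+(n-1)L$ is nef. By [I, (1.6)], see also [BS, §7.3] and [F1, §3], there are then three possibilities: $-K_X=(n-1)L$; or $(X,L)$ is a scroll over a smooth surface; or $K_X+(n-1)L$ is the pull-back of an ample bundle under a morphism $\pi$ of one of these two types:

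(3.2.1) $\pi$ is the blow-up of a smooth variety at finitely many points, and $L$ restricts to $\mathcal O(1)$ on each exceptional $\mathbb P^{n-1}$;

(3.2.2) $\pi$ maps onto a smooth curve $C$, $X$ is a divisor of relative degree two in $P=\mathbb P_C(\pi_*L)$, and $L$ is the restriction of the tautological bundle.

The case $-K_X=(n-1)L$ was treated above, so it suffices to exclude (3.2.1) and (3.2.2). Take $s$ and $\ell$ as in Theorem 2.2. Since $(K_X+(n-1)L)\cdot\ell=0$, the line $\ell$ lies in a fibre $F$ of $\pi$. This fibre is a divisor with $F\cdot\ell\le0$.

If $s$ vanished on $F$, its divisor would be $F+R$ with $R\cdot\ell>0$. At a point of $R\cap\ell$ the Hessian of $s$ would then have rank at most two, whereas it has rank four by (2.2.1). So $s|_F\neq0$. This excludes (3.2.1), where $s|_F$ is a linear form with a singular point.

In case (3.2.2), $s$ extends to a section $\tilde s$ of the tautological bundle, and $\tilde s$ is a nonzero linear form on the fibre of $P$ containing $\ell$. So $d\tilde s$ vanishes nowhere on $\ell$. It annihilates $T_X$ there, so it is a nonzero section of $(\mathcal N_{X/P}^\vee\otimes L)|_\ell=\mathcal O_\ell(-1)$, a contradiction. $\square$

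The table collects the results for positive defect $k$, with $\ell$ as in Theorem 2.2.

| $k$ | $-K_X\cdot\ell$ | $(X,L)$ |
|---|---|---|
| $n-k$ odd | not an integer | does not exist |
| $n-2$ | $n$ | scroll over a curve |
| $n-4$ | $n-1$ | scroll over a surface, $\mathbb G(1,4)$, or a hyperplane section of $\mathbb G(1,4)$ |

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps, Vol. II*, Birkhäuser, 1988.

[BS] M. C. Beltrametti, A. J. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter, 1995.

[E] L. Ein, *Varieties with small dual varieties, I*, Invent. Math. 86 (1986), 63–74.

[F1] T. Fujita, *Classification of polarized manifolds of sectional genus two*, in: Algebraic Geometry and Commutative Algebra in Honor of Masayoshi Nagata, Kinokuniya, 1988, 73–98.

[F2] T. Fujita, *Classification Theories of Polarized Varieties*, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

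[I] P. Ionescu, *Generalized adjunction and applications*, Math. Proc. Cambridge Philos. Soc. 99 (1986), 457–472.

[K] S. L. Kleiman, *Tangency and duality*, in: Proceedings of the 1984 Vancouver Conference in Algebraic Geometry, CMS Conf. Proc. 6, 1986, 163–225.

[La] K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology 20 (1981), 15–51.

[LM1] A. Lanteri, R. Muñoz, *Varieties with small discriminant variety*, Trans. Amer. Math. Soc. 358 (2006), 5565–5585.

[LM2] A. Lanteri, R. Muñoz, *Discriminant loci of ample and spanned line bundles*, J. Pure Appl. Algebra 212 (2008); arXiv:math/0701870.

[LM3] A. Lanteri, R. Muñoz, *Low dimensional discriminant loci and scrolls*, Indiana Univ. Math. J. 58 (2009), 2205–2226; arXiv:0810.0915. Numbering refers to the arXiv version.

[LPS1] A. Lanteri, M. Palleschi, A. J. Sommese, *On the discriminant locus of an ample and spanned line bundle*, J. Reine Angew. Math. 477 (1996), 199–219.

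[LPS2] A. Lanteri, M. Palleschi, A. J. Sommese, *Discriminant loci of varieties with smooth normalization*, Comm. Algebra 28 (2000), 4179–4200.

[LS] A. Lanteri, D. Struppa, *Projective manifolds whose topology is strongly reflected in their hyperplane sections*, Geom. Dedicata 21 (1986), 357–374.

[Lv1] S. Lvovski, *On surfaces with zero vanishing cycles*, arXiv:1305.2205.

[Lv2] S. Lvovski, *On threefolds with the smallest nontrivial monodromy group*, arXiv:2201.10911.
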